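\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,total={6.5in,9.6in}]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sa}{\mathsf{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Join-the-Shortest Queue with Processor Sharing:\\
Hidden Monotonicity and Asymptotic Insensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tasks arrive in a Poisson stream at $N$ processor-sharing servers, and each joins the shortest of $d$ sampled queues. Most of the large-system theory of this model assumes exponential task sizes. It has long been expected that the size distribution matters only through its mean. Bramson, Lu and Prabhakar (2010) predicted this for fixed $d$, and Gupta and Walton (2019) predicted it for the Join-the-Shortest Queue (JSQ) policy, $d=N$, near critical load. At arbitrary load, the first prediction has been proved for mixtures of two exponentials.

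We show that for every finite mixture of exponentials the system is the projection of an attractive particle system. Two insensitivity theorems follow. For fixed $d$ and any load below one, the stationary queue lengths become independent, with the doubly exponential law of the exponential model, for \emph{every} completely monotone size distribution with finite mean. This includes Pareto laws with infinite variance. For JSQ and any finite mixture of exponentials, we prove the steady-state prediction of Gupta and Walton. We also show that the mean response time is asymptotically that of the exponential model, \emph{uniformly over all stable loads}.
\end{abstract}

\section{Introduction}

Fix $1\le d\le N$ and a distribution $G$ on $(0,\infty)$ with mean one. Tasks with independent sizes of law $G$ arrive at $N$ unit-speed servers according to a Poisson process of rate
\begin{equation}\label{eq:load}
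\lambda=\rho N=N-\alpha,\qquad 0<\rho<1 .
\end{equation}
Each task samples $d$ distinct servers uniformly and joins one with the fewest tasks among them, ties being resolved uniformly at random. A server holding $n$ tasks works on each of them at speed $1/n$. This is the processor sharing (PS) discipline. The routing policy is called JSQ($d$), or JSQ when $d=N$. This paper proves that, for the mixtures of exponentials commonly used to model highly variable sizes, the steady state of a large system depends on $G$ only through its mean.

For exponential $G$ the steady state is well understood. When $d$ and $\rho$ are fixed, the limiting queue length has a doubly exponential tail \cite{Mitz,VDK}. For JSQ the answer depends on the spare capacity $\alpha$. In the Halfin--Whitt regime $\alpha=\beta\sqrt N$, Eschenfeldt and Gamarnik \cite{EG} found a two-dimensional diffusion limit, Braverman \cite{Brav} justified it in steady state, and Banerjee and Mukherjee \cite{BM19,BM20} determined its stationary tails and their dependence on $\beta$. Heavier loads are treated in \cite{ZBM,You}. For bounded $\alpha$, the non-degenerate slowdown regime, Gupta and Walton \cite{GW} obtained a one-dimensional diffusion with an explicit stationary law.

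Task sizes in computer systems are usually far more variable than exponential. The relevance of this theory to PS server farms therefore depends on \emph{insensitivity} to $G$. A single PS queue is exactly insensitive, but shortest-queue routing destroys the partial balance responsible for this \cite{BJP}. Simulations by Bonomi \cite{Bonomi} and by Gupta, Harchol-Balter, Sigman and Whitt \cite{GHSW} nevertheless show very little dependence on $G$. Two precise predictions have been made.

First, Bramson, Lu and Prabhakar \cite{BLP10} derived asymptotic insensitivity for fixed $d$ from an ansatz of asymptotic independence in equilibrium. For PS servers they proved the ansatz at small loads \cite{BLP12}. The mean-field limit and its insensitive fixed point were studied in \cite{VMM}. The difficulty is to show that this fixed point attracts the dynamics. At arbitrary load, the strongest result known to us is due to Kielanski and Van Houdt \cite{KVH}, who treat mixtures of two exponentials, building on \cite{VH}. Second, Gupta and Walton \cite{GW} predicted from simulations and a time-scale heuristic that their limit for JSQ is insensitive under PS. We know of no proof for a non-exponential law. The zero-waiting results of \cite{LGY} for Coxian sizes concern first-come-first-served queues and $\alpha\gg\sqrt N$.

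The natural tool for both problems is monotonicity, and PS appears to have none. In a shorter queue tasks age faster, so an ordering of attained service times is not preserved. A shorter queue also attracts additional arrivals, whose sizes may be large, so an ordering of residual sizes is not preserved either.

We restore monotonicity by a different choice of hidden state. Every finite mixture of exponentials is the lifetime of a killed \emph{record process}: a Markov chain that only moves upward, at rates depending on the destination alone. The rate at which a server acquires tasks in high phases then depends only on the share of its effort spent on lower phases. This makes the whole system attractive. For two phases the chain is a Coxian representation, as in \cite{VH,KVH}. For three or more phases the long jumps are what make the argument work.

For fixed $d$, attractiveness and work conservation give an estimate that does not depend on the number of phases, and therefore extends to infinite mixtures. For JSQ near critical load the fluid dynamics has a continuum of equilibria. We prove by a maximum principle that the system collapses onto them, and then identify the law of the remaining coordinate.

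Section~\ref{sec:main} states the results. Section~\ref{sec:view} constructs the attractive process and states the intermediate estimates. Section~\ref{sec:pairs} contains the estimates for fixed $d$, and Section~\ref{sec:window} those for JSQ. The main results are proved in Section~\ref{sec:proofs}. A moment bound is deferred to Appendix~\ref{app}.

\section{Main results}\label{sec:main}

We call $G$ \emph{completely monotone} if $\bar G(t):=1-G(t)=\int \e^{-\mu t}\,p(d\mu)$ for a probability measure $p$ on $(0,\infty)$, and \emph{hyperexponential} if $p$ has finite support. The completely monotone class contains the Pareto laws $\bar G(t)=(1+t/(a-1))^{-a}$, $a>1$, and the Weibull and Gamma laws with shape parameter at most one; see \cite{FW}.

For $\rho<1$ the system is positive Harris recurrent \cite[Corollary~1.1]{Bramson}. It regenerates when it empties and stays empty for an exponential time. Hence its law, started from the empty state, converges in total variation to the stationary law. Let $n_1^N,\dots,n_N^N$ denote the stationary queue lengths.

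\begin{theorem}\label{th:d}
Let $G$ be completely monotone with mean one. Fix $d\ge2$ and $\rho\in(0,1)$. For every $L\ge1$, as $N\to\infty$, the vector $(n_1^N,\dots,n_L^N)$ converges in total variation to $L$ independent copies of a random variable $n$ with
\begin{equation}\label{eq:sk}
\PP(n\ge k)=s_k:=\rho^{(d^k-1)/(d-1)},\qquad k\ge0 .
\end{equation}
\end{theorem}

No moment beyond the mean is needed, and the hazard rate of $G$ may be unbounded.

We turn to JSQ. In steady state, let $S^N$ be the total number of tasks, $Q_k^N$ the number of servers with at least $k$ tasks, and $I^N=N-Q_1^N$ the number of idle servers. The mean response time is $R_N^G(\lambda)=\E S^N/\lambda$. For $\alpha>0$ define the probability density
\begin{equation}\label{eq:psi}
\psi_\alpha(x)\ \propto\
\begin{cases}
(x-1)\,\e^{-(\alpha+1)(x-2)},&1<x\le2,\\
\e^{-\alpha(x-2)},&x>2,
\end{cases}
\qquad\text{and put}\quad \cR(\alpha)=\int_1^\infty x\,\psi_\alpha(x)\,dx .
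\end{equation}
This is the stationary density of the diffusion found in \cite{GW} for exponential sizes.

\begin{theorem}\label{th:jsq}
Let $G$ be hyperexponential, of any order, with mean one. Under JSQ the following hold as $N\to\infty$.
\begin{enumerate}[{\normalfont(i)}]
\item If $N-\lambda\to\alpha\in(0,\infty)$, then $S^N/N$ converges in distribution to the law with density $\psi_\alpha$. Moreover, for every $k\ge1$,
\[
Q_k^N/N-\min\{1,(S^N/N-k+1)^+\}\to0\quad\text{in probability.}
\]
\item The mean response time satisfies
\begin{equation}\label{eq:uniform}
\sup_{0<\lambda<N}\Big|\frac{R_N^G(\lambda)}{\cR(N-\lambda)}-1\Big|\longrightarrow0 .
\end{equation}
\end{enumerate}
\end{theorem}

The function $\cR$ does not involve $G$. Thus the ratio of the mean response times for any two hyperexponential laws tends to one, uniformly in the load. For large systems, this proves the near-insensitivity observed in \cite{Bonomi,GHSW} within this class. The supremum in \eqref{eq:uniform} includes loads at which the response time is arbitrarily large compared with $N$.

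Attractiveness also gives bounds at finite $N$. The following is an insensitive, non-asymptotic version of the Gaussian upper bound for idle servers in \cite[Theorem~2.1]{BM19}.

\begin{proposition}\label{prop:gauss}
Let $G$ be completely monotone with mean one and let $\lambda=N-\beta\sqrt N\in(0,N)$. Under JSQ,
\[
\PP\big(I^N\ge(\beta+x)\sqrt N\big)\le2\e^{-x^2/2},\qquad x\ge0 .
\]
\end{proposition}

\begin{remark}
The scope of the results is limited in three ways.
\begin{enumerate}[(i)]
\item Nothing is claimed outside the completely monotone class.
\item Theorem~\ref{th:jsq} is proved for finite mixtures only, and the convergence is not shown to be uniform in $G$.
\item In the Halfin--Whitt regime, \eqref{eq:uniform} is a first-order statement. It does not say that the correction of order $N^{-1/2}$ is insensitive.
\end{enumerate}
\end{remark}

\section{Attractive process view of the system}\label{sec:view}

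Unless stated otherwise, from now on $\bar G(t)=\sum_{c=1}^Kp_c\e^{-\mu_ct}$ with $p_c>0$ and $\mu_1>\dots>\mu_K>0$. We write $\xi$ for a variable of law $G$ and $\sigma=\E\xi^2/2$. The equilibrium law $G_e$ has density $\bar G$ and mean $\sigma$.

\begin{lemma}\label{lem:record}
There are $\theta_2,\dots,\theta_K>0$ and $\delta_1>\dots>\delta_K>0$ such that $G$ is the law of the lifetime of the following chain on $\{1,\dots,K\}$. It starts in phase $1$. In phase $i$, it jumps to each phase $j>i$ at rate $\theta_j$ and is killed at rate $\delta_i$.
\end{lemma}

\begin{proof}
The Laplace transform of $\bar G$ is $H(s)=\sum_cp_c/(s+\mu_c)$. It has a zero $-\zeta_j$ with $\mu_j<\zeta_j<\mu_{j-1}$ for each $2\le j\le K$, and $sH(s)\to1$ as $s\to\infty$. This gives the classical factorization
\[
H(s)=\frac1{s+\mu_1}\prod_{j=2}^K\frac{s+\zeta_j}{s+\mu_j}.
\]
Put $\theta_j=\zeta_j-\mu_j$ and $\delta_i=\mu_i-\sum_{j>i}\theta_j$. Then $\delta_K=\mu_K>0$ and $\delta_{j-1}-\delta_j=\mu_{j-1}-\zeta_j>0$. The chain leaves phase $i$ at total rate $\mu_i$.

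Let $H_j$ be the Laplace transform of the probability that the chain is alive and in a phase at most $j$. Phase $j$ is entered at the same rate $\theta_j$ from every lower phase. Therefore $H_1=1/(s+\mu_1)$ and
\[
H_j=H_{j-1}+\frac{\theta_j}{s+\mu_j}H_{j-1}=\frac{s+\zeta_j}{s+\mu_j}H_{j-1}.
\]
Hence $H_K=H$.
\end{proof}

Attach an independent copy of this chain to each task, and run it on the clock of the service that the task receives. The queue lengths then have their original law. The state of a server with $n$ tasks is the list of their phases $\omega=(\omega_1\ge\dots\ge\omega_n)$, padded with zeros. We write $|\omega|=n$, and $\omega^+$ for $\omega$ with a phase-$1$ task added. Define
\[
\omega\preceq\omega'\quad\text{if}\quad\omega_l\le\omega'_l\ \text{ for all }l .
\]
Equivalently, $c_i(\omega)\le c_i(\omega')$ for $1\le i\le K$, where $c_i(\omega)=\#\{l:\omega_l\ge i\}$. The symbol $\preceq$ also denotes the coordinatewise order on system states $X=(X_1,\dots,X_N)$, and the stochastic order on laws.

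We construct $X$ from Poisson clocks. Put $\delta_{K+1}=0$. Each server has \emph{promotion clocks} $j=2,\dots,K$ of rates $\theta_j$ and \emph{removal clocks} $j=1,\dots,K$ of rates $\delta_j-\delta_{j+1}$. Each ring carries independent uniform variables $U_1,U_2,\dots$. A server with $n\ge1$ tasks selects the index $l(n)$ that minimizes $U_l$ over $l\le n$. Promotion clock $j$ raises the selected phase to $j$ if it is lower. Removal clock $j$ removes the selected task if its phase is at most $j$. The list is then sorted. A task in phase $i$ thus jumps to $j>i$ at rate $\theta_j/n$ and leaves at rate $\delta_i/n$, as required.

Each arrival carries its sampled set and independent marks $u_1,\dots,u_N$, uniform on $(0,1)$. It joins the sampled server that minimizes $|X_i|+u_i$.

\begin{proposition}\label{prop:order}
Every ring of a service clock preserves $\preceq$. Consider two systems $X$ and $X'$ driven by the same service clocks and the same marked arrivals, except that $X$ may reject some arrivals and $X'$ may receive additional ones. If $X(0)\preceq X'(0)$, then $X(t)\preceq X'(t)$ for all $t\ge0$.
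\end{proposition}

\begin{proof}
Let $\omega\preceq\omega'$ have lengths $n\le n'$. We may assume $n\ge1$. The selected indices $l=l(n)$ and $l'=l(n')$ satisfy either $l'=l$ or $l'>n$.

Promotion clock $j$ increases $c_i(\omega)$, by one, exactly when $i\le j$ and $l>c_i(\omega)$. If this happens and $c_i(\omega)=c_i(\omega')$, then $l'\ge l>c_i(\omega')$, so $c_i(\omega')$ increases too.

For a removal clock, we need only consider the case in which $\omega'$ loses a task. If $l'>n$, the first $n$ entries of $\omega'$ are unchanged. If $l'=l$, then $\omega_l\le\omega'_l\le j$, and both lists lose their $l$th entry. The order is preserved in both cases.

Finally, let a common arrival join server $i$ in $X$ and server $i'$ in $X'$. The case $i=i'$ is clear. Otherwise
\[
|X_i|+u_i<|X_{i'}|+u_{i'}\le|X'_{i'}|+u_{i'}<|X'_i|+u_i .
\]
So $|X_i|<|X_i'|$, and $X_i^+\preceq X_i'$ because the new task has the lowest phase. An arrival to $X'$ alone also preserves the order.
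\end{proof}

Applied to a single task, the coupling shows that the remaining size is stochastically increasing in the phase. Since the killing rates are distinct, the mean remaining sizes satisfy $1=m_1<\dots<m_K$. Let $r_j$ be the mean time spent in phase $j$ by the chain of Lemma~\ref{lem:record}. Then $r$ is a probability vector, and a task whose phase has law $r$ has remaining size of law $G_e$.

The first consequence of attractiveness is that two ordered systems which are busy about equally often have nearly the same queue lengths. We write $\|\cdot\|$ for the $\ell^1$ norm and $d_{\rm TV}$ for half the $\ell^1$ distance between laws.

\begin{proposition}\label{prop:coal}
Let $G$ be any completely monotone law with mean one. Let $n(t)$ be the queue lengths of the system started empty, $V(t)$ the workload of server $1$, and $b(t)=\PP(n_1(t)>0)$. Define $n'$, $V'$, $b'$ in the same way for the system started in one of the following ways:
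\begin{enumerate}[{\normalfont(a)}]
\item empty, at an earlier time $-u$;
\item at time $0$, with i.i.d.\ queue lengths and i.i.d.\ remaining sizes of law $G_e$.
\end{enumerate}
Then $b\le b'$, and $V(t)$ is stochastically smaller than $V'(t)$. For $t\ge0$, $T\ge1$ and $L\le N$,
\begin{equation}\label{eq:coal}
\frac1L\,d_{\rm TV}\big((n_i(t))_{i\le L},(n'_i(t))_{i\le L}\big)
\le\PP(V(t)>T-1)+\frac{\e^{dT}}{\E(\xi\wedge1)}\int_t^{t+T}\big(b'(s)-b(s)\big)\,ds .
\end{equation}
\end{proposition}

Proposition~\ref{prop:coal} is proved in Section~\ref{sec:pairs}. The rest of this section concerns JSQ.

We first describe the equilibria of a single server. Let $P_n$ be the law of the sorted list of $n$ independent phases of law $r$. For $x\ge0$ and $k=\lfloor x\rfloor$ put
\[
\pi_x=(k+1-x)P_k+(x-k)P_{k+1},\qquad\gamma(x)=\frac{x-k}{k+1-x}.
\]
Let $\Lambda$ be the total rate of the clocks at one server, and let $\Phi$ be the random map applied at a ring. The generator of service is $\cL f(\omega)=\Lambda\,\E[f(\Phi\omega)-f(\omega)]$. Let $F_k$ be the order-preserving map that adds phase-$1$ tasks until there are at least $k$ tasks. On states with $|\omega|\ge k=\lfloor x\rfloor$ define
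\begin{equation}\label{eq:Gx}
\cG_xf(\omega)=\Lambda\,\E[f(F_k\Phi\omega)-f(\omega)]+\gamma(x)\,[f(F_{k+1}\omega)-f(\omega)].
\end{equation}
This describes a server that is refilled at once when it falls below $k$ tasks, and receives arrivals at rate $\gamma(x)$ when it has exactly $k$.

The law $\pi_x$ is invariant for $\cG_x$. Indeed, if $\mathsf Q$ is the generator of the killed phase chain, then $r\mathsf Q=-(1,0,\dots,0)$ and $\sum_jr_j\delta_j=1$. Hence $P_n\cL=P_{n-1}-P_{n-1}^+$ for $n\ge1$, where the superscript denotes the image under $\omega\mapsto\omega^+$. The refill cancels this expression for $n=k$, which leaves
\[
\pi_x\cG_x=(k+1-x)\gamma(x)(P_k^+-P_k)+(x-k)(P_k-P_k^+)=0 .
\]

Put $v_i=\delta_im_i^2+\sum_{j>i}\theta_j(m_j-m_i)^2$ and
\[
w(\omega)=\sum_{l\le|\omega|}m_{\omega_l},\qquad
\bar\delta(\omega)=\frac1{|\omega|}\sum_{l\le|\omega|}\delta_{\omega_l},\qquad
\bar v(\omega)=\frac1{|\omega|}\sum_{l\le|\omega|}v_{\omega_l},
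\]
with all three equal to zero at the empty state $\emptyset$. The elapsed plus the expected remaining lifetime of the phase chain is a martingale. This gives $\cL w=-1$ at nonempty states, and $\sum_ir_iv_i=\operatorname{Var}\xi=2\sigma-1$. Consequently, for $x\ge1$,
\begin{equation}\label{eq:obs}
\pi_x(|\cdot|)=x,\quad\pi_x(w)=\sigma x,\quad\pi_x(\bar\delta)=1,\quad\pi_x(\bar v)=2\sigma-1,\quad\pi_x(\bar\delta;|\omega|=1)=h(x),
\end{equation}
where $h(z):=\min\{1,(2-z)^+\}$ for $z\ge0$.

We now drop the superscript $N$. Let $\cA$ be the generator of $X$, let $\nu$ be the empirical law of $X_1,\dots,X_N$, and put
\[
n_*=\min_i|X_i|,\qquad W=\sum_iw(X_i),\qquad Z=\frac W{\sigma N},\qquad J=\nu(\bar\delta;|\omega|=1).
\]
Thus $W$ is the conditional mean of the total workload given $X$, and $S\le W\le m_KS$. Servers become idle at rate $NJ$. Moreover,
\begin{equation}\label{eq:W}
dW=(I-\alpha)\,dt+dM^W,\qquad d\langle M^W\rangle=\Gamma\,dt,\qquad\Gamma=\lambda+N\nu(\bar v),
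\end{equation}
where $M^W$ is a martingale with bounded jumps.

In the next two statements $\alpha_0$ is fixed, $0<\alpha\le\alpha_0$, and $N$ is large. The positive constants $c,C$ and the threshold for $N$ may depend on $G$ and on the fixed parameters, but not on $\alpha$.

\begin{theorem}\label{th:collapse}
Fix $\eps\in(0,1)$ and $z_0\ge3$. In steady state, with probability at least $1-C\e^{-c\sqrt N}$, both of the following hold.
\begin{enumerate}[{\normalfont(i)}]
\item If $Z\le z_0$, then $\max_i|X_i|\le\sigma z_0+2$, and there is $x\ge1$ with $|Z-x|\le\eps$ and $\|\nu-\pi_x\|\le\eps$.
\item If $Z\ge3$, then $\nu(|\omega|\le1)\le\eps$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:moments}
In steady state, $\E S<\infty$ and
\begin{gather}
\alpha\,\E Z=\rho+\E[IZ],\qquad|\E Z-\E S/N|\le C\sqrt{\E S/N},\label{eq:mean}\\
\E[Z;n_*\le1]\le C,\qquad\E[Z^2;n_*\le1]\le CN^3.\label{eq:low}
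\end{gather}
\end{lemma}

Theorem~\ref{th:collapse} is proved in Section~\ref{sec:window}, and Lemma~\ref{lem:moments} in Appendix~\ref{app}.

We use two standard facts about a stationary chain with bounded jump rates \cite{GZ}. If $f$ is integrable, then $\E\cA f=0$. If $f,g_1,g_2\ge0$ and $\cA f\le g_1-g_2$, then $\E g_2\le\E g_1$. In particular, \eqref{eq:W} gives $\E I=\alpha$.

\section{Analysis of ordered pairs of systems}\label{sec:pairs}

In this section we prove Proposition~\ref{prop:coal} and construct the initial state with which it will be used. Combining monotonicity with a conservation law is a familiar strategy in load balancing; see \cite{BLP12,Stolyar}. What matters here is that the number of phases does not appear in \eqref{eq:coal}.

\begin{proof}[Proof of Proposition~\ref{prop:coal}]
Suppose first that $G$ is hyperexponential. In case (b), give the initial tasks independent phases of law $r$. By Proposition~\ref{prop:order} the two systems can be coupled, exchangeably in the servers, so that $X\preceq X'$. Hence $b\le b'$.

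Let $\tau\le\tau'$ be the times that server $1$ needs to empty from $X_1(t)$ and from $X_1'(t)$ when only its service clocks act after time $t$. Since the server works at unit speed, $\tau$ and $\tau'$ have the laws of $V(t)$ and $V'(t)$. This proves the stochastic order.

With probability $\e^{-d\rho T}$, independently of $(\tau,\tau')$, no arrival samples server $1$ during $(t,t+T]$. Therefore
\[
\int_t^{t+T}(b'-b)\,ds\ge\e^{-dT}\,\E[\tau'\wedge T-\tau\wedge T].
\]
Condition on $X_1(t)$ and $X_1'(t)$. Each of $\tau,\tau'$ is then distributed as a sum of independent remaining sizes. If $n_1(t)<n_1'(t)$, then $\tau'$ is stochastically larger than $\tau+\xi$, with $\xi$ independent of $\tau$. Since $(\tau+\xi)\wedge T-\tau\wedge T\ge(\xi\wedge1)\ind_{\{\tau\le T-1\}}$, we obtain
\[
\E[\tau'\wedge T-\tau\wedge T]\ge\E(\xi\wedge1)\;\PP\big(n_1(t)\ne n_1'(t),\ \tau\le T-1\big).
\]
A union bound over $L$ servers gives \eqref{eq:coal}.

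Now let $G$ be completely monotone. It is the law of $YE$, where $E$ is standard exponential and independent of $Y$, and $\E Y=1$. Let $Y_j$ be the conditional expectations of $Y$ along finite partitions, chosen so that $Y_j\to Y$ almost surely. The law $G_j$ of $Y_jE$ is hyperexponential with mean one. Then $G_j\to G$ in total variation by dominated convergence, and $(G_j)_e\to G_e$ in total variation by Scheff\'e's lemma.

For fixed $N$, only finitely many tasks are involved up to time $t+T$. Hence the systems with laws $G_j$ and $G$ can be coupled to agree up to that time with probability tending to one. All the assertions pass to the limit.
\end{proof}

Fix $d\ge2$ and $\rho<1$. With $s_k$ from \eqref{eq:sk}, put
\[
\varpi_k=s_k-s_{k+1},\qquad a_k=\rho\,(s_k^d-s_{k+1}^d)/\varpi_k\le d\rho .
\]
Since $s_{k+1}=\rho s_k^d$, we have $a_k\varpi_k=\varpi_{k+1}$. Consider a single PS queue with arrival rate $a_k$ when it holds $k$ tasks. By the classical insensitivity theorem \cite{Kelly,Zachary}, it is stationary when its length has law $\varpi$ and the remaining sizes are i.i.d.\ of law $G_e$. Let $V^*$ be its stationary workload, which is almost surely finite. The next lemma is a standard propagation of chaos estimate.

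\begin{lemma}\label{lem:chaos}
Take $N$ independent stationary copies of this queue, and start the JSQ($d$) system from the same state. There is an exchangeable coupling such that, for every $t$, server $1$ evolves identically in the two systems on $[0,t]$ with probability tending to one as $N\to\infty$.
\end{lemma}

\begin{proof}
When the queue lengths are $n$, the JSQ($d$) arrival rate at server $i$ is $A_i(n)=d\rho\,\phi_i(n)$. Here $\phi_i(n)$ is the probability that $i$ is chosen over $d-1$ uniformly sampled other servers.

Let $y$ have i.i.d.\ coordinates of law $\varpi$. The minimum of $d$ such coordinates equals $k$ with probability $s_k^d-s_{k+1}^d$. By symmetry, $\E[A_1(y)\mid y_1=k]=a_k$. Given $y_1$, the variable $A_1(y)$ is a bounded $U$-statistic. Hence $\eps_N:=\E|A_1(y)-a_{y_1}|\to0$.

At each server, give the two systems common arrivals, with equal sizes, at the smaller of their two arrival rates. Mark a server at its first arrival that is not common. If $j$ servers are marked, then at an unmarked server $i$ the values of $A_i$ in the two configurations differ by at most $d(d-1)j/(N-1)$. The probability $g(t)$ that server $1$ is marked by time $t$ therefore satisfies
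\[
g(t)\le\int_0^t\big(2d^2g(s)+\eps_N\big)\,ds .
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Analysis of JSQ within a time window}\label{sec:window}

This section proves Theorem~\ref{th:collapse}. We first show that a critically loaded system with finite buffers comes close to the curve $\{\pi_x\}$ in bounded time, from any initial state. We then transfer this to the steady state without buffers.

We use Bernstein's inequality for martingales in the following form. If $M(0)=0$, the jumps of $M$ are bounded by a constant, and $\langle M\rangle_u\le CNu$, then
\begin{equation}\label{eq:bern}
\PP\Big(\sup_{s\le u}|M(s)|\ge y\Big)\le2\exp\Big(-\frac{cy^2}{Nu+y}\Big).
\end{equation}

\subsection{Rigidity of fluid paths}

Fix an integer $A\ge1$ and let $\Omega_A=\{\omega:|\omega|\le A\}$, a finite set. The \emph{buffer-$A$ system} uses JSQ but rejects an arrival when every queue has $A$ tasks.

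A \emph{fluid path} is a Lipschitz map $t\mapsto\nu_t$ from $(-\infty,0]$ to the probability measures on $\Omega_A$ with the following property. Let $k(t)$ be the smallest queue length charged by $\nu_t$. For almost every $t$ there is $x(t)\in[k(t),k(t)+1)$ such that $\dot\nu_t=\nu_t\cG_{x(t)}$. If $k(t)<A$, we require
\begin{equation}\label{eq:balance}
\nu_t\big(\gamma(x(t))+\bar\delta\,;\ |\omega|=k(t)\big)=1 .
\end{equation}
If $k(t)=A$, we require $x(t)=A$ and $\nu_t(\bar\delta)\le1$. Equation \eqref{eq:balance} says that the total arrival rate, including the refills, is one.

\begin{lemma}\label{lem:rigid}
For every fluid path there is $x\in[1,A]$ such that $\nu_0=\pi_x$.
\end{lemma}

\begin{proof}
Let $x\le A$ be the essential supremum of $x(t)$ over $t\le0$, and let $k=\lfloor x\rfloor$.

\emph{Step 1: $\nu_t\preceq\pi_x$ for all $t\le0$.}
Let $(T_s)$ be the semigroup of $\cG_x$ on $\{k\le|\omega|\le A\}$. It preserves increasing functions, because every map in \eqref{eq:Gx} preserves the order. The state $F_k\emptyset$ is reachable from every state, so $T_sf\to\pi_x(f)$ uniformly as $s\to\infty$.

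Let $f$ be increasing, $y\le x$ and $|\omega|\ge j:=\lfloor y\rfloor$. We claim that
\begin{equation}\label{eq:compare}
\cG_y(f\circ F_k)(\omega)\le(\cG_xf)(F_k\omega).
\end{equation}
For the service terms, this holds because $F_kF_j\Phi\omega=F_k\Phi\omega\preceq F_k\Phi F_k\omega$. If $j<k$, the arrival term on the left is zero and the one on the right is nonnegative. If $j=k$, the two arrival increments are equal and nonnegative, and $\gamma(y)\le\gamma(x)$.

By \eqref{eq:compare}, the locally Lipschitz function $s\mapsto\nu_s((T_{t-s}f)\circ F_k)$ is nonincreasing on $(-\infty,t]$. Letting $s\to-\infty$ gives $\nu_t(f)\le\nu_t(f\circ F_k)\le\pi_x(f)$.

\emph{Step 2: conservation laws.}
For almost every $t$ with $k(t)=A$ we have $x=A$. Step 1 then gives $\nu_t(\bar\delta)\ge\pi_A(\bar\delta)=1$, since $\bar\delta$ is decreasing among states of equal length. Thus \eqref{eq:balance} holds for almost every $t$ in all cases. It follows that
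\begin{equation}\label{eq:cons}
\frac d{dt}\nu_t(w)=\nu_t(\emptyset)\ge0,\qquad\frac d{dt}\nu_t(|\cdot|)=1-\nu_t(\bar\delta).
\end{equation}
If $x<1$, Step 1 gives $\nu_t(\emptyset)\ge1-x$ for all $t\le0$. This contradicts the boundedness of $\nu_t(w)$. Hence $x\ge1$.

\emph{Step 3: the queue lengths touch the bound.}
Choose times $t_j\le0$ at which \eqref{eq:balance} holds, such that $x(t_j)\le x$, $x(t_j)\to x$ and $\nu_{t_j}\to\nu^*$. Then $\nu^*\preceq\pi_x$. By Strassen's theorem there is a coupling $\omega\preceq\omega'$ of $\nu^*$ and $\pi_x$. We show that $|\omega|=|\omega'|$ almost surely.

Suppose $x$ is not an integer. Then $k(t_j)=k$ for large $j$, so both lengths lie in $\{k,k+1\}$. Put $g=(\gamma(x)+\bar\delta)\ind_{\{|\cdot|=k\}}$. By \eqref{eq:balance}, $\nu^*(g)=1$, and directly $\pi_x(g)=(k+1-x)(\gamma(x)+1)=1$. But $g(\omega)\ge g(\omega')$, with strict inequality when the lengths differ. So the lengths agree.

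Suppose $x=k$. For large $j$, either $k(t_j)=k$, or $k(t_j)=k-1$ and $\nu_{t_j}(|\cdot|=k-1)\le1/\gamma(x(t_j))$. Along indices of the second kind, $\gamma(x(t_j))\to\infty$. Hence $|\omega|\ge k=|\omega'|$, and again the lengths agree.

\emph{Step 4: touching forces equality.}
By Steps 1 and 3, $\nu_t(|\cdot|)\le x$ for all $t\le0$, and $\nu_{t_j}(|\cdot|)\to x$. The derivative of $\nu_t(|\cdot|)$ in \eqref{eq:cons} is Lipschitz. If $\nu^*(\bar\delta)>1$, this derivative would be at most $-c$ on $[t_j-c,t_j]$, for some $c>0$ and all large $j$. Then $\nu_{t_j-c}(|\cdot|)$ would exceed $x$ for large $j$. Therefore $\nu^*(\bar\delta)\le1=\pi_x(\bar\delta)$.

Among states of equal positive length, $\bar\delta$ is strictly decreasing. So $\omega=\omega'$ almost surely, that is, $\nu^*=\pi_x$. Finally, \eqref{eq:cons} gives $\nu_0(w)\ge\lim_j\nu_{t_j}(w)=\pi_x(w)$. Since $\nu_0\preceq\pi_x$ and $w$ is strictly increasing, $\nu_0=\pi_x$.
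\end{proof}

\begin{lemma}\label{lem:relax}
For every $A\ge1$ and $\eps>0$ there are $T,\eta,c,C>0$ with the following property. If $1-\eta\le\rho<1$, then from any initial state the empirical law of the buffer-$A$ system satisfies
\[
\PP\Big(\inf_{1\le x\le A}\|\nu_T-\pi_x\|\ge\eps\Big)\le C\e^{-cN}.
\]
\end{lemma}

\begin{proof}
Let $\sa_t$ be the law of the state of a uniformly chosen shortest queue at time $t$. In this proof, $\omega^+=\omega$ when $|\omega|=A$. Then
\begin{equation}\label{eq:emp}
\nu_t=\nu_0+\int_0^t\big(\nu_s\cL+\rho(\sa_s^+-\sa_s)\big)\,ds+M_t ,
\end{equation}
and \eqref{eq:bern} applies to each coordinate of $NM$. It is therefore enough to find $T$ and $\eta$ such that every sample path with $1-\rho\le\eta$ and $\sup_{t\le T}\|M_t\|\le\eta$ ends at distance less than $\eps$ from $\{\pi_x:1\le x\le A\}$.

Suppose there are no such constants. Take counterexamples with $T\to\infty$ and $\eta\to0$, and shift them to end at time $0$. The integrand in \eqref{eq:emp} is bounded. Along a subsequence, the paths converge locally uniformly to a Lipschitz path $\nu$ on $(-\infty,0]$, and the routing laws converge weak-$*$ in $L^\infty$ to a probability-valued function $\sa$. Then $\dot\nu=\nu\cL+\sa^+-\sa$ almost everywhere. We show that $\nu$ is a fluid path, which contradicts Lemma~\ref{lem:rigid}.

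Consider a compact time interval on which $\nu_t$ charges length $k$. Eventually the approximating paths do so too. Their routing laws then have no mass above length $k$, and at length $k$ they are proportional to the empirical law. Both properties pass to the limit, since the empirical laws converge uniformly. Hence, for almost every $t$, $\sa_t$ vanishes above length $k(t)$ and equals $\gamma_t\nu_t$ at length $k(t)$, for some $\gamma_t\ge0$.

For almost every $t$ we also have $\dot\nu_t(\omega)=0$ whenever $\nu_t(\omega)=0$. Apply this successively to the lengths $0,1,\dots,k(t)-1$. It shows that $\sa_t$ vanishes below length $k(t)-1$ and equals $\nu_t\cL$ at length $k(t)-1$. In other words, every server that falls below $k(t)$ is refilled at once.

The total mass of $\sa_t$ is thus $\nu_t(\gamma_t+\bar\delta;|\omega|=k(t))=1$. If $k(t)<A$, define $x(t)\in[k(t),k(t)+1)$ by $\gamma(x(t))=\gamma_t$. If $k(t)=A$, the part $\gamma_t\nu_t$ is rejected, and we take $x(t)=A$. In both cases $\dot\nu_t=\nu_t\cG_{x(t)}$.
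\end{proof}

\subsection{Collapse in steady state}

Consider the stationary system on the whole time axis, with $0<\alpha\le\alpha_0$ and $N$ large. Call an event \emph{negligible} if its probability is at most $C\e^{-c\sqrt N}$.

\begin{lemma}\label{lem:max}
The event $\{\max_i|X_i|>\sigma Z+2\}$ is negligible.
\end{lemma}

\begin{proof}
Let $D_i(u)$ be the number of rings of removal clock $K$ at server $i$ during $(-u,0]$. This clock has rate $\delta_K$, and it removes a task whenever the server is nonempty. Put $\Delta(u)=|M^W(0)-M^W(-u)|$. By \eqref{eq:bern}, Poisson tail bounds and a union bound over unit intervals, outside a negligible event we have
\[
\Delta(u)\le N/2\ \ (u\le\sqrt N),\qquad\Delta(u)\le\delta_KNu/4\ \text{ and }\ \min_iD_i(u)\ge\delta_Ku/2\ \ (u\ge\sqrt N).
\]

Suppose server $i$ is nonempty at time $0$, and let $-u$ be the time of its last arrival. Just before that arrival it was a shortest queue, and it held at least $|X_i(0)|+D_i(u)-1$ tasks. Since $S\le W$, equation \eqref{eq:W} gives
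\[
N\big(|X_i(0)|+D_i(u)-1\big)\le W(-u)\le W(0)+\alpha u+\Delta(u).
\]
For large $N$, the preceding bounds give $(\alpha u+\Delta(u))/N-D_i(u)\le1$ for all $u\ge0$. Hence $|X_i(0)|\le\sigma Z(0)+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:collapse}]
All assertions in this proof hold outside negligible events.

(i) Put $A=\lceil\sigma z_0\rceil+4$, and take $T$ from Lemma~\ref{lem:relax} for a tolerance $\eps'\le\eps$. By \eqref{eq:W} and \eqref{eq:bern}, $W(t)\le W(0)+N$ on $[-T,0]$.

Suppose $Z(0)\le z_0$. Lemma~\ref{lem:max} gives the required bound on the queues at time $0$, and shows that no queue exceeds $A$ at time $-T$. Also $S\le W<AN$ on $[-T,0]$. So on this interval the system coincides with the buffer-$A$ system started from $X(-T)$. By the Markov property and Lemma~\ref{lem:relax}, $\|\nu_0-\pi_x\|\le\eps'$ for some $x\in[1,A]$. Since $\nu_0(w)=\sigma Z(0)$ and $\pi_x(w)=\sigma x$, we get $|Z(0)-x|\le Am_K\eps'/\sigma$. This is at most $\eps$ when $\eps'$ is small.

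(ii) Put $B=\lceil20\sigma m_K\rceil$, and take $T$ from Lemma~\ref{lem:relax} for buffer $B$ and a small tolerance $\eps'\le\eps$. Choose $z_1\ge3$ with $\sigma z_1\ge2m_KB+T+1$. If $3\le Z(0)\le z_1$, the claim follows from part (i) with $z_1$ in place of $z_0$, since $\pi_x(|\omega|\le1)=0$ for $x\ge2$.

Suppose $Z(0)>z_1$. The drift in \eqref{eq:W} is at most $N$, so
\[
z:=\sigma Z(-T)\ge\sigma Z(0)-T-1\ge2m_KB .
\]
At time $-T$ the average queue length is at least $z/m_K$, and by Lemma~\ref{lem:max} the largest is at most $2z$. Hence at least a fraction $1/(4m_K)$ of the servers hold at least $z/(2m_K)\ge B$ tasks.

Start a buffer-$B$ system $X^-$ at time $-T$. Give it $B$ phase-$1$ tasks at each server where $X$ has at least $B$ tasks, and no tasks elsewhere. By Proposition~\ref{prop:order}, $X^-(0)\preceq X(0)$.

We have $W^-\ge5\sigma N$ at time $-T$, and also at every rejection. Between rejections, $W^-$ obeys the first equation in \eqref{eq:W}, with a martingale that counts all offered arrivals. Starting from the last rejection, or from $-T$ if there is none, \eqref{eq:bern} gives $W^-(0)\ge4\sigma N$.

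By Lemma~\ref{lem:relax}, $\nu_0^-$ is within $\eps'$ of some $\pi_x$, and the bound on $W^-(0)$ forces $x\ge3$ when $\eps'$ is small. Therefore $\nu_0(|\omega|\le1)\le\nu^-_0(|\omega|\le1)\le\eps$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:d}]
Let $b_N$ and $V_N$ refer to the $N$-server system started empty. By Proposition~\ref{prop:coal}(b) and Lemma~\ref{lem:chaos},
\begin{equation}\label{eq:tight}
\limsup_{N\to\infty}\PP(V_N(t)>y)\le\PP(V^*>y)\qquad\text{for all }t,y\ge0 .
\end{equation}
By Proposition~\ref{prop:coal}(a), $b_N$ is nondecreasing. Work conservation and symmetry give $\int_0^tb_N\,ds=\rho t-\E V_N(t)$. Therefore
\[
0\le\rho-b_N(t)\le\E V_N(t)/t .
\]
Let $\Xi(t)$ be the total size of the tasks that sample server $1$ by time $t$. It is a compound Poisson process whose law does not depend on $N$, and $\Xi(t)/t\to d\rho$ in $L^1$. Since $V_N(t)\le\Xi(t)$,
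\[
\E V_N(t)/t\le y/t+\E(\Xi(t)/t-d)^++d\,\PP(V_N(t)>y).
\]
Together with \eqref{eq:tight}, this shows that $\kappa(t):=\limsup_N(\rho-b_N(t))$ tends to zero as $t\to\infty$.

We now apply \eqref{eq:coal} twice. In case (a) we have $b'\le\rho$, and as $u\to\infty$ the law of $n'(t)$ tends to the stationary law. In case (b), with initial queue lengths of law $\varpi$, Lemma~\ref{lem:chaos} shows that $b'\to s_1=\rho$ and that the law of $(n_i'(t))_{i\le L}$ tends to $\varpi^{\otimes L}$ as $N\to\infty$. The triangle inequality gives
\[
\limsup_{N\to\infty}d_{\rm TV}\big((n_i^N)_{i\le L},\varpi^{\otimes L}\big)
\le2L\Big(\PP(V^*>T-1)+\frac{T\e^{dT}}{\E(\xi\wedge1)}\,\kappa(t)\Big).
\]
Let $t\to\infty$ and then $T\to\infty$.
\end{proof}

For Theorem~\ref{th:jsq} we need the mean number of idle servers at a given value of $Z$. Fix $\eps>0$ and $z_0\ge3$. Apply Theorem~\ref{th:collapse} with a smaller tolerance and use \eqref{eq:obs}. It follows that, outside a negligible event $\mathcal B$,
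\begin{gather}
Z\ge1-\eps,\qquad I\le\eps N,\qquad|J-h(Z)|\le\eps,\label{eq:good1}\\
|S/N-Z|+|\Gamma/(2\sigma N)-1|\le\eps\quad\text{if }Z\le z_0 .\label{eq:good2}
\end{gather}

\begin{lemma}\label{lem:idle}
Let $N\to\infty$ with $0<\alpha\le\alpha_0$. For every bounded Lipschitz function $\varphi$,
\begin{equation}\label{eq:idle}
\E\big[\varphi(Z)\big((1-h(Z))I-h(Z)\big)\big]\to0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:IZ}
\E[IZ]-\alpha-\E h(Z)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The process $I$ increases by one at rate $NJ$ and, when positive, decreases by one at rate $\lambda$. Every transition changes $Z$ by at most $C/N$, and the total rate is at most $CN$. Let $\varphi$ be Lipschitz, not necessarily bounded. The function $f=\varphi(Z)I(I+1)/2$ is integrable by Lemma~\ref{lem:moments}, and
\[
\big|\cA f-N\varphi(Z)\big(J(I+1)-\rho I\big)\big|\le C(I+1)^2 .
\]
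By \eqref{eq:good1} and $\E I=\alpha$, we have $\E I^2/N\le\eps\alpha_0+N\PP(\mathcal B)$. Since $\eps$ is arbitrary, $\E I^2/N\to0$. The identity $\E\cA f=0$ therefore gives
\begin{equation}\label{eq:raw}
\E\big[\varphi(Z)\big((\rho-J)I-J\big)\big]\to0 .
\end{equation}
If $\varphi$ is bounded, replacing $\rho$ by $1$ and $J$ by $h(Z)$ changes this expectation by at most $C\eps(\alpha_0+1)+o(1)$. This proves \eqref{eq:idle}.

Next take $\varphi(z)=(z-2)^+$ in \eqref{eq:raw}. Both $I$ and $J$ vanish unless $n_*\le1$. By \eqref{eq:low} and the Cauchy--Schwarz inequality, the event $\mathcal B$ contributes at most
\[
CN\,\E[Z;\mathcal B,\,n_*\le1]\le CN^{5/2}\,\PP(\mathcal B)^{1/2}=o(1)
\]
to \eqref{eq:raw}, and likewise to $\E[(Z-2)^+I]$. On $\{Z\ge2\}\setminus\mathcal B$ we have $J\le\eps$. Hence
\[
(\rho-\eps)\,\E[(Z-2)^+I]\le\eps\,\E[Z;n_*\le1]+o(1)\le C\eps+o(1),
\]
with $C$ independent of $\eps$. So $\E[(Z-2)^+I]\to0$. By \eqref{eq:good1}, also $\E[(1-Z)^+I]\to0$.

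Finally, $z=1+(1-h(z))+(z-2)^+-(1-z)^+$. Evaluate this at $Z$, multiply by $I$, and use \eqref{eq:idle} with $\varphi=1$. This gives \eqref{eq:IZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jsq}]
Put $\iota(x)=h(x)/(1-h(x))=(2-x)^+/(x-1)$ for $x>1$. The density \eqref{eq:psi} solves $\psi_\alpha'=(\iota-\alpha)\psi_\alpha$. Integrating the derivative of $(x-1)\psi_\alpha(x)$ gives
\begin{equation}\label{eq:R}
\alpha\,(\cR(\alpha)-1)=1+\int_1^2h\,\psi_\alpha\,dx .
\end{equation}
In particular, $1\le\cR(\alpha)\le1+2/\alpha$, and $\alpha\cR(\alpha)\to1$ as $\alpha\to0$.

To prove \eqref{eq:uniform}, it suffices to consider sequences along which $\alpha_N=N-\lambda$ has a limit $\alpha\in[0,\infty]$. Part (i) is proved in the first case below.

\emph{Case 1: $0<\alpha<\infty$.}
By \eqref{eq:mean} and \eqref{eq:IZ}, $\E Z$ is bounded. Let $\Psi$ be a subsequential limit of the laws of $Z$. By \eqref{eq:good1} it is supported on $[1,\infty)$.

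Use \eqref{eq:idle} with $0\le\varphi\le1$, $\varphi(1)=1$ and $\varphi=0$ on $[1+\eps,\infty)$. Since $\E I=\alpha_N$, we get $\Psi(\{1\})\le\eps\alpha$. Thus $\Psi(\{1\})=0$.

Let $\varphi$ be smooth with compact support in $(1,\infty)$, and let $f$ be a primitive of $\varphi$. Taylor's formula in $\E\cA f(Z)=0$, together with \eqref{eq:W}, gives
\[
\E\Big[\varphi(Z)(I-\alpha_N)+\varphi'(Z)\frac\Gamma{2\sigma N}\Big]=O(1/N).
\]
The ratio $\Gamma/N$ is bounded. Use \eqref{eq:good2}, and apply \eqref{eq:idle} to $\varphi/(1-h)$. In the limit,
\[
\int\big(\varphi'+(\iota-\alpha)\varphi\big)\,d\Psi=0 .
\]
This says that $\Psi'=(\iota-\alpha)\Psi$ on $(1,\infty)$ in the sense of distributions. Hence $\Psi$ has density $\psi_\alpha$.

By \eqref{eq:good2} and tightness, $S/N-Z\to0$ in probability. The assertion about $Q_k^N$ follows from Theorem~\ref{th:collapse}(i), since $\pi_x(|\omega|\ge k)=\min\{1,(x-k+1)^+\}$. This proves (i).

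Next, \eqref{eq:mean}, \eqref{eq:IZ} and \eqref{eq:R} give
\[
\alpha_N\E Z\to1+\alpha+\int_1^2h\,\psi_\alpha\,dx=\alpha\cR(\alpha).
\]
So the means of $Z$ converge to the mean of the limit law, and $Z$ is uniformly integrable. Since $S/N\le\sigma Z$, it follows that $\E S/N\to\cR(\alpha)$. Hence $R_N^G(\lambda)/\cR(\alpha_N)\to1$.

\emph{Case 2: $\alpha=0$.}
By \eqref{eq:idle} with $\varphi=1$, we have $\E h(Z)\le\alpha_N+o(1)$. Then \eqref{eq:IZ} gives $\E[IZ]\to0$. The two parts of \eqref{eq:mean} give, in turn, $\alpha_N\E Z\to1$ and $\alpha_N\E S/N\to1$. Since $\alpha_N\cR(\alpha_N)\to1$, the ratio again tends to one.

\emph{Case 3: $\alpha=\infty$.}
Let $Y=\sum_i(|X_i|-1)^+$, so that $R_N^G(\lambda)-1=\E Y/\lambda$. We have
\[
\cA\sum_i\binom{|X_i|}2\le\lambda n_*-\delta_KY,\qquad
\cA Y\ge\lambda\ind_{\{n_*\ge1\}}-\delta_1Y,\qquad
n_*\le\ind_{\{n_*\ge1\}}+Y/N .
\]
The first inequality gives $R_N^G(\lambda)-1\le\E n_*/\delta_K$.

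Fix $\alpha_0$ and put $\lambda_0=N-\alpha_0$, which exceeds $\lambda$ for large $N$. At arrival rate $\lambda_0$, the variable $Y$ is integrable by Lemma~\ref{lem:moments}. The other two inequalities then give $\E n_*\le(\delta_1+1)(R_N^G(\lambda_0)-1)$ at that rate. By Proposition~\ref{prop:order}, the stationary law of $n_*$ is stochastically increasing in the arrival rate. Using Case 1, we obtain
\[
\limsup_{N\to\infty}\big(R_N^G(\lambda)-1\big)\le\frac{\delta_1+1}{\delta_K}\cdot\frac2{\alpha_0}.
\]
Letting $\alpha_0\to\infty$ shows that $R_N^G(\lambda)\to1$. Also $\cR(\alpha_N)\to1$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
The buffer-$1$ system is the Erlang loss system $M/G/N/N$. Start it and the JSQ system empty. For hyperexponential $G$, Proposition~\ref{prop:order} shows that JSQ has stochastically more busy servers at every time. The approximation in the proof of Proposition~\ref{prop:coal} extends this to completely monotone $G$, and we then let time tend to infinity.

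In the loss system, the stationary number of busy servers is a Poisson variable $\Pi$ of mean $\lambda$, conditioned on $\Pi\le N$, for every $G$ \cite{Kelly,Zachary}. Since $\lambda<N$, we have $\PP(\Pi\le N)\ge1/2$ and $\PP(\Pi\le\lambda-x\sqrt N)\le\e^{-x^2/2}$. The claim follows.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:moments}}\label{app}

Here we use the ordinary representation of $G$: a task has class $c$ with probability $p_c$, and its size is then exponential of rate $\mu_c$. The queue lengths and the workload have the same law as before. The projection argument follows the drift method of Eryilmaz and Srikant \cite{ES}.

Let $n_{ic}$ be the number of class-$c$ tasks at server $i$, let $\mathbf n=(n_{ic})$, and let $n_i=\sum_cn_{ic}$. We keep the notation $\cA$ for the generator. Put $q_c=p_c/\mu_c$, so that $\sum_cq_c=1$ and $\sum_cq_c/\mu_c=\sigma$. Let $\mathbf q$ be the array with entries $\mathbf q_{ic}=q_c$, and define
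\[
\langle y,y'\rangle=\sum_{i,c}\frac{y_{ic}y'_{ic}}{p_c},\qquad
\tilde W=\langle\mathbf n,\mathbf q\rangle=\sum_{i,c}\frac{n_{ic}}{\mu_c},\qquad
\tilde Z=\frac{\tilde W}{\sigma N},\qquad
\chi=\sum_{i:\,n_i>0}\sum_c\frac{(n_{ic}-q_cn_i)^2}{q_cn_i}.
\]
Write $|\cdot|_p$ for the associated norm. Then $|\mathbf q|_p^2=\sigma N$ and $\cA\tilde W=I-\alpha$.

\emph{First moments.}
An arrival increases $|\mathbf n|_p^2$ by $2n_*+K$ on average. Departures from a nonempty server $i$ contribute $\sum_cn_{ic}(1-2n_{ic})/(q_cn_i)$ to its drift. Since $\sum_{i,c}n_{ic}^2/(q_cn_i)=S+\chi$, we get
\begin{equation}\label{eq:quad}
\cA|\mathbf n|_p^2\le CN+2\lambda n_*-2S-2\chi=CN-2\rho(S-Nn_*)-2\alpha S/N-2\chi .
\end{equation}
For large $N$ we have $\rho\ge1/2$. Hence $\E S<\infty$ and $\E[S-Nn_*]+\E\chi\le CN$. On $\{n_*\le1\}$ we have $Z\le C(S/N-n_*+1)$, which proves the first bound in \eqref{eq:low}.

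By the Cauchy--Schwarz inequality, $|\tilde W-\sigma S|\le C\sqrt{\chi S}$. Both $\E\tilde W$ and $\E W$ equal the mean total workload. This proves the second assertion in \eqref{eq:mean}.

The total workload $\mathcal V$ decreases at rate $N-I$, and at rate $\lambda$ it jumps by an independent copy of $\xi$. Apply stationarity to the function $v\mapsto\int_0^v(y\wedge R)\,dy$. This gives
\[
\E[(N-I)(\mathcal V\wedge R)]=\lambda\,\E\int_0^\xi\big((\mathcal V+y)\wedge R\big)\,dy .
\]
Let $R\to\infty$. Since $\E\mathcal V<\infty$, we obtain $\alpha\E\mathcal V=\lambda\sigma+\E[I\mathcal V]$. In the representation of Section~\ref{sec:view}, $\E[\mathcal V\mid X]=\sigma NZ$. This proves the first assertion in \eqref{eq:mean}.

\emph{Second moment.}
Let $D=|\mathbf n-\tilde Z\mathbf q|_p$ be the distance from $\mathbf n$ to the line spanned by $\mathbf q$. Then $D^2=|\mathbf n|_p^2-\tilde W^2/(\sigma N)$. By the Cauchy--Schwarz inequality,
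\begin{equation}\label{eq:CS}
\sum_i(n_i-\tilde Z)^2\le D^2,\qquad\text{and hence}\qquad|\tilde Z-S/N|\le D/\sqrt N .
\end{equation}
Since $\cA\tilde W^2\ge-2\alpha\tilde W$, inequality \eqref{eq:quad} gives
\[
\cA D^2\le CN-(S-Nn_*+\chi)+2\alpha_0D/\sqrt N .
\]
On the other hand,
\[
D^2\le|\mathbf n-n_*\mathbf q|_p^2\le C\,\big(\max_in_i\big)\,(S-Nn_*+\chi).
\]
If $D\ge\tilde Z/2$, then \eqref{eq:CS} gives $\max_in_i\le3D$. In that case $S-Nn_*+\chi\ge cD$, and so $\cA D^2\le CN-cD/2$ for large $N$.

Put $U=D-\tilde Z/2$. By concavity of the square root, $\cA D\le\cA D^2/(2D)$ when $D>0$. Also $\cA\tilde Z\ge-\alpha_0/(\sigma N)$. Therefore there are $c',C'>0$ such that $\cA U\le-c'$ whenever $U\ge C'N$. The jumps of $U$ are bounded and occur at rate at most $CN$. Taylor's formula gives
\[
\cA(U^+)^3\le3(U^+)^2\cA U+CN(U^++1)\le C''N^3-c'(U^+)^2 .
\]
Hence $\E(U^+)^2\le CN^3$.

If $n_*\le1$, then \eqref{eq:CS} gives $D\ge\tilde Z-1$, so $S/N\le C\tilde Z\le2C(U^++1)$. Thus $\E[(S/N)^2;n_*\le1]\le CN^3$. This bound involves only the queue lengths, so it also holds in the representation of Section~\ref{sec:view}. There $Z\le CS/N$, and the second bound in \eqref{eq:low} follows.\hfill$\square$

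\end{document}
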